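\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}

\title{Counting real places of torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hyperbolic once-punctured torus bundle whose monodromy is not $\pm$ a proper power, the
proportion of real embeddings of the invariant trace field decays like a power of the volume,
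and the number of complex places grows like a power of the length of the monodromy.
\end{abstract}

\maketitle

\section{Introduction}

A cusped hyperbolic $3$-manifold $M$ determines two number fields: the {\em trace field} $K$,
generated by the traces of its holonomy, and the {\em invariant trace field} $k\subset K$, generated
by their squares. See \cite{MR}. One would like to read off the basic invariants of these fields,
such as degree and signature, from the topology of $M$.

Calegari \cite{Cal} proved that if $M$ is a once-punctured torus bundle, then $K$ has no real
places, and $k$ has none unless $H_1(M)$ contains $2$-torsion. In the presence of $2$-torsion his
theorem puts no restriction on $k$, and real places do occur.

In this paper we bound the number of real places of $k$ with no hypothesis on homology.
The same argument bounds the number of complex places of $k$, and hence of $K$, from below.

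\subsection{Statement of results}

Let $M$ be an oriented hyperbolic once-punctured torus bundle. Its monodromy $\phi\in\SL(2,\Z)$ is
conjugate to
$$\pm R^{a_0}L^{a_1}\cdots R^{a_{2s-2}}L^{a_{2s-1}},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},$$
with all $a_i\ge1$. Extend the {\em exponents} $a_i$ periodically to $i\in\Z$. The {\em period} $N$
of $M$ is the least period of this sequence, and the {\em length} of $M$ is
$\ell=a_0+\dots+a_{N-1}$. Like $k$, these numbers do not change when $\phi$ is replaced by a power.

In \S 2 we collect what we need about traces of simple closed curves on the fiber. In \S 3 we
describe the real places of $k$, and prove the main theorem:

\begin{thmA}
There are absolute constants $c,C>0$ with the following property. Let $M$ be a hyperbolic
once-punctured torus bundle of period $N$ and length $\ell$, whose invariant trace field has $r_1$ real
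places, $r_2$ complex places and degree $d=r_1+2r_2$. Then:
\begin{enumerate}
\item $r_1\le CN^{-c}\,d$;
\item $r_2\ge c\,\ell^{c}$;
\item $r_1\le 13\,r_2$ if $\ell\ge C$.
\end{enumerate}
\end{thmA}

If $\phi$ is not $\pm$ a proper power, then $N$ is comparable to the volume of $M$. So for bundles of
large volume almost every embedding of $k$ is complex. Another consequence is that only finitely
many commensurability classes of these bundles have a given value of $r_2$. Calegari's theorem
is recovered along the way (Remark~\ref{recover}).

In \S 4 we show that $N$ cannot be replaced by $\ell$ in part (1), and that the bound in part (3)
has the right order of magnitude:

\begin{thmB}
For the bundles with monodromy $R^nL^4$ and $n$ even, $r_1/d\to 1/3$ as $n\to\infty$.
\end{thmB}

Thus the best constant in part (3) lies between $1$ and $13$. We have not determined it, and we
make no claim that the powers in parts (1) and (2) reflect the true rates.

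\subsection{Acknowledgement of earlier work}

The closest results on real places that we know are those of Calegari \cite{Cal}, and those of
Button \cite{But} for the monodromies $L^{-1}R^{-n}$. Bowditch, Maclachlan and Reid \cite{BMR}
proved finiteness theorems for {\em arithmetic} surface bundles by bounding the Galois conjugates of
traces; the closed case was completed in \cite{CLM}. For the growth of the degree under Dehn filling
of a fixed manifold, see \cite{GJ} and its references.

Our proof borrows several ideas. Lemma~\ref{bounded} is a form of an argument of Bowditch
\cite{Bow}, and pivots are used as in Minsky \cite{Min}. The partly imaginary characters of
\S\ref{real_section} are studied in \cite{GMST}. Lemma~\ref{product} is a weak form of the
product-to-sum formula of Frohman and Gelca \cite{FG}, adapted to the punctured torus. The
determinant estimates follow the method of Fekete, extended to several variables by Zaharjuta
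\cite{Zah}. The use of the pigeonhole principle at one archimedean place to bound a degree comes
from Hindry and Silverman \cite{HS} and Baker \cite{Bak}.

\section{Markoff, Farey, traces}

Most of this section is standard, but we need it at every embedding of the trace field, so we
give proofs. Throughout the paper, $c$ and $C$ denote positive absolute constants which may change
from line to line.

\subsection{Trace functions}

Let $T$ be the fiber. Primitive vectors $v\in\Z^2=H_1(T)$, taken up to sign, correspond to essential
nonperipheral simple closed curves. They are the vertices of the Farey tessellation, whose edges
are the bases $\{u,v\}$ of $\Z^2$. The two vertices {\em opposite} the edge $\{u,v\}$ are $u\pm v$.

A representation $\pi_1(T)\to\SL(2,\C)$ with boundary trace $-2$ gives a {\em trace function} $t$ on
the vertices. If $x,y$ are its values at the ends of an edge, and $z,z'$ its values at the
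opposite vertices, then
\begin{equation}\label{markoff}
x^2+y^2+z^2=xyz,\qquad z+z'=xy,\qquad zz'=x^2+y^2.
\end{equation}
So all values of $t$ are integer polynomials in its values on any one triangle. If $t$ is a trace
function, so is $t\circ g$ for $g\in\GL(2,\Z)$.

Let $\{u,u'\}$ be an edge. Write $x=t(u)=\lambda+\lambda^{-1}$ and $y_j=t(u'+ju)$, so that
$y_{j+1}+y_{j-1}=xy_j$. The numbers $U_j=y_{j+1}-\lambda^{-1}y_j$ and $V_j=y_{j+1}-\lambda y_j$ satisfy
\begin{equation}\label{fan}
U_j=\lambda^jU_0,\qquad V_j=\lambda^{-j}V_0,\qquad U_jV_j=-x^2.
\end{equation}

\begin{lemma}\label{fibers}
Let $u,w$ be vertices with $|\det(u,w)|=q\ge1$, and let $x\ne0,\pm2$. At most $2q$ trace functions
have $t(u)=x$ and a prescribed value at $w$.
\end{lemma}
\begin{proof}
By \eqref{fan}, $y_j=(\lambda^jU_0+\lambda^{-j}x^2U_0^{-1})/(\lambda-\lambda^{-1})$, so $t$ is determined by
$U_0\in\C^*$. We claim that $t(w)$ is a Laurent polynomial in $U_0$ with extreme degrees $\pm q$.
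For $q=1$ this is the formula just given. For $q\ge2$ write $w=v+v'$, where $\{v,v'\}$ is an edge
and $\det(u,v)$, $\det(u,v')$ are nonzero and of the same sign. The claim follows by induction from
$t(w)=t(v)t(v')-t(v-v')$.
\end{proof}

\subsection{Products of traces}

Extend a trace function to $\Z^2$ by setting $t(jv)=t(v)^{|j|}$ for $v$ primitive. In particular
$t(0)=1$.

\begin{lemma}\label{product}
Let $u,w\in\Z^2$ be linearly independent. There is an identity
$$t(u)t(w)=\pm t(u+w)+\sum_v n_v\,t(v)$$
with integer coefficients independent of $t$, where $v$ ranges over the lattice points other than
$\pm(u+w)$ in the parallelogram with corners $\pm u\pm w$.
\end{lemma}
\begin{proof}
Draw $u$ and $w$ as families of parallel closed geodesics on a flat torus, missing the puncture.
Assign to a collection of closed curves the product of the negatives of their traces. By the
identity $\tr g\tr h=\tr gh+\tr gh^{-1}$, the value of a diagram is minus the sum of the values of
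the two smoothings of any crossing (see \cite{Bul}). Smooth all the crossings. In each resulting
diagram, a component which is inessential in the closed torus is trivial or peripheral, and
contributes $\pm2$. The other components are parallel. Oriented coherently, they have some total
class $v$, and contribute $\pm t(v)$.

Use $u,w$ as coordinate vectors. Each coordinate has total variation $1$ along the diagram, so $v$
lies in the parallelogram. If $v=u+w$, then there is no inessential component and every segment is
traversed in its positive direction. This happens for exactly one diagram, the oriented smoothing.
\end{proof}

\subsection{The geometric trace function}

From now on $t$ denotes the trace function of a lift to $\SL(2,\C)$ of the holonomy of $M$,
restricted to $\pi_1(T)$. Its values on vertices are algebraic, and lie outside $[-2,2]$ because the
curves are loxodromic. They satisfy $t(\phi v)=\pm t(v)$. Let $F\subset K$ be the field they generate.

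A nonelementary normal subgroup has the same invariant trace field as the whole group
\cite[Theorem 4.3.1]{MR}. So by \cite[\S 3.5]{MR},
$$k=\Q(x^2,y^2,xyz)$$
where $x,y,z$ are the values of $t$ on any triangle. In particular $[F:k]\le4$.

\subsection{Pivots and the strip}

There are vectors $p_i\in\Z^2$, the {\em pivots}, such that each $\{p_i,p_{i+1}\}$ is an edge and
$$p_{i+1}=a_ip_i+p_{i-1},\qquad \phi\, p_i=\pm p_{i+2s}.$$
The edges $\{p_i,\,p_{i-1}+jp_i\}$ with $0\le j\le a_i$ are called {\em rungs}. They are linearly
ordered, and consecutive rungs are two sides of a triangle. These triangles form the {\em strip},
on which $\phi$ acts by a translation. Both vertices opposite a rung belong to the strip, and every
vertex of the strip is opposite two different rungs.

Choose positive numbers $\alpha_i,\beta_i$ whose ratios are the continued fractions
$$\alpha_{i-1}/\alpha_i=[a_i;a_{i+1},\dots],\qquad \beta_{i+1}/\beta_i=[a_i;a_{i-1},\dots].$$
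Then $\alpha(p_i)=(-1)^i\alpha_i$ and $\beta(p_i)=\beta_i$ define linear forms on $\R^2$. Their kernels are
the eigenlines of $\phi$, and contain no nonzero lattice points. The recursions give
\begin{equation}\label{growth}
\frac{\beta_{i+1}}{\beta_{i-1}},\ \frac{\alpha_{i-2}}{\alpha_i}\ \ge\ a_{i-1}a_i+1\ \ge\ (2a_{i-1}\cdot2a_i)^{1/2}.
\end{equation}

\subsection{Galois conjugates}

For an embedding $\sigma:F\to\C$, write $\sigma t(p_i)=\lambda_{i,\sigma}+\lambda_{i,\sigma}^{-1}$ with
$|\lambda_{i,\sigma}|\ge1$.

\begin{lemma}\label{bounded}
The values of $t$ are algebraic integers. For every embedding $\sigma:F\to\C$:
\begin{enumerate}
\item every rung has an end at which $|\sigma t|\le2$;
\item $|\sigma t(p_i)|<6$, and $|\sigma t(p_{i-1}+jp_i)|\le C^{a_i}$ for $0\le j\le a_i$;
\item $\log|\lambda_{i,\sigma}|\le C\log(2a_i)/a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\sigma t$ has values $x,y$ at the ends of a rung, with $|x|,|y|>2$. At one of the opposite
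vertices its value $z$ satisfies $|z|\ge|xy|/2>\max(|x|,|y|)$. The next rung in that direction carries,
say, the values $x,z$. The vertex beyond it carries $xz-y$, and $|xz-y|>|z|$. Continuing in this way, we find
infinitely many values of $|\sigma t|$ on the strip, contrary to $\phi$-invariance. This proves (1).

Suppose $x=\sigma t(p_i)$ has $|x|>2$. By (1), $|\sigma t|\le2$ at $p_{i-1}$ and at $p_{i-1}+p_i$. Then
\eqref{markoff} gives $|x|^2\le4|x|+8$, so $|x|<6$. By \eqref{markoff} again, $|\sigma t(p_{i-1}+p_i)|\le C$ for
all $i$. The recursion for the $y_j$ gives the rest of (2).

The first paragraph also works for a nonarchimedean absolute value, with $1$ in place of $2$. So
if $t(p_i)$ were nonintegral at some prime, then $t(p_{i-1})$ and $t(p_{i-1}+p_i)$ would be integral there.
This is impossible, since the first equation of \eqref{markoff} is monic in each variable. Thus $t$ is integral at the
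pivots, hence on a triangle, hence everywhere.

For (3), apply \eqref{fan} to $\sigma t$ with $u=p_i$, $u'=p_{i-1}$, $a=a_i$ and $\lambda=\lambda_{i,\sigma}$. The numbers
$y_0,y_1,y_a,y_{a+1}$ and $\lambda$ are bounded, so
$$|x|^2|\lambda|^a=|U_aV_0|\le C.$$
Also $|x|\ge|\lambda|-|\lambda|^{-1}\ge2\log|\lambda|$. So either $\log|\lambda|\le1/a$, or $|\lambda|^a\le Ca^2$.
\end{proof}

\subsection{Shifts}

Let $g_i\in\GL(2,\Z)$ take $p_0,p_1$ to $p_i,p_{i+1}$. We call $t\circ g_i$ the $i$th {\em shift} of $t$.

\begin{lemma}\label{distinct}
If $t\circ g_i=t\circ g_j$, then $i\equiv j \bmod N$.
\end{lemma}
\begin{proof}
The set of vertices with $|t|<6$ contains the pivots. It is a finite union of $\phi$-orbits, since $M$
has only finitely many closed geodesics of bounded length. So its slopes accumulate exactly at
$\ker\alpha$ and $\ker\beta$. The matrix $g=g_jg_i^{-1}$ preserves $t$, and therefore permutes these two lines.
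It takes the cone spanned by $p_i,p_{i+1}$ to the cone spanned by $p_j,p_{j+1}$. The interiors of these
cones meet $\ker\alpha$ but not $\ker\beta$, so $g$ preserves $\ker\alpha$. Hence
$\alpha_i/\alpha_{i+1}=\alpha_j/\alpha_{j+1}$, and $a_{i+r}=a_{j+r}$ for all $r\ge1$.
\end{proof}

\section{Places of torus bundles}

\subsection{Real places for $k$}\label{real_section}

Call an embedding $\sigma:F\to\C$ {\em $k$-real} if $\sigma(k)\subset\R$. The proportion of embeddings of $F$
which are $k$-real is $r_1/d$.

\begin{lemma}\label{parity}
Let $\sigma$ be $k$-real. There is a nonzero class in $H_1(T;\Z/2\Z)$ such that $\sigma t$ is real at the
vertices in this class, and purely imaginary at all other vertices.
\end{lemma}
\begin{proof}
On each triangle, the values $x,y,z$ of $\sigma t$ are nonzero, and $x^2,y^2,z^2,xyz$ are real. So each
value is real or imaginary, and either none or two are imaginary. It follows that the two vertices
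opposite an edge have the same type, so the type depends only on the class mod $2$. If all values were
real, then the discriminant of \eqref{markoff} would give $x^2y^2\ge4(x^2+y^2)$ on every edge. This forces
$|x|,|y|>2$, contrary to Lemma~\ref{bounded}(1).
\end{proof}

We call the vertices in this class {\em even} for $\sigma$, and the others {\em odd}. If an edge has odd
ends, with values $\sqrt{-1}\,\tau$ and $\sqrt{-1}\,\tau'$, then the values $z,z'$ at the opposite vertices satisfy
\begin{equation}\label{flip}
zz'=-(\tau^2+\tau'^2)<0,\qquad z+z'=-\tau\tau'.
\end{equation}

\begin{remark}\label{recover}
Lemma~\ref{parity} shows that $F$, and therefore $K$, has no real embedding. It also shows that a real
place of $k$ gives a nonzero $\phi$-invariant class mod $2$, and therefore $2$-torsion in
$H_1(M)=\Z\oplus\operatorname{coker}(\phi-1)$. These are the two parts of the main theorem of \cite{Cal}.
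\end{remark}

The next lemma says that at a real place the traces along the strip are small.

\begin{lemma}\label{small}
Let $\sigma$ be $k$-real.
\begin{enumerate}
\item At every even vertex of the strip, $|\sigma t|<2$.
\item If a rung has odd ends, with values $\sqrt{-1}\,\tau$ and $\sqrt{-1}\,\tau'$, then $\tau^2+\tau'^2<4$ and
$0<|\tau\tau'|<1$.
\item If $a_{i-1},a_i,a_{i+1}\le A$, then $|\sigma t(p_i)|\le2-cA^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be an even vertex with value $x$, and let $\sqrt{-1}\,\tau_j$ be the values at its successive
neighbors. If $x<0$, replace $\tau_j$ by $(-1)^j\tau_j$. Then
\begin{equation}\label{ellipse}
\tau_{j+1}+\tau_{j-1}=|x|\tau_j,\qquad \tau_j^2+\tau_{j+1}^2-|x|\tau_j\tau_{j+1}=x^2.
\end{equation}
By \eqref{flip}, the value at the other vertex opposite the edge joining neighbors $j$ and $j+1$ has modulus
$|x|+\tau_j\tau_{j+1}$.

(1) Choose $v$ to maximize $|x|$ among the even vertices of the strip. It is opposite two rungs,
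and the vertices on their far sides are even vertices of the strip. So the sequence of nonzero
numbers $\tau_j$ changes sign twice. By the recursion in \eqref{ellipse}, this is impossible if $|x|\ge2$.

(2) Let $b\ge b'$ be the moduli of the values opposite the rung. By \eqref{flip} and (1), we have
$\tau^2+\tau'^2=bb'<4$ and $|\tau\tau'|=b-b'$. Hence $2(b-b')\le bb'<2b'$, which gives $b-b'<b/2<1$.

(3) Put $a=a_i$, and let $y_j=\sigma t(p_{i-1}+jp_i)$. For $-1\le j\le a+1$ these are values at vertices of
the strip.

Suppose first that $p_i$ is even, and write $|\sigma t(p_i)|=2\cos\theta$ with $0<\theta<\pi/2$. By
\eqref{ellipse}, $|y_j|=2\cot\theta\,|\sin(j\theta+\psi)|$ for some real $\psi$. The vertices with $j=-1,0$ span a
rung, as do those with $j=a,a+1$. So by (2), $|\sin(j\theta+\psi)|<\tan\theta$ for $j=-1$ and $j=a+1$.
If $\theta<\pi/(a+5)\le\pi/6$, then $\tan\theta<\sin(3\theta/2)$, and so $(a+2)\theta$ is at distance less than
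$3\theta$ from $\pi\Z$. This contradicts $3\theta\le(a+2)\theta<\pi-3\theta$. Therefore
$$|\sigma t(p_i)|\le2\cos\frac{\pi}{a_i+5}.$$

Now suppose that $p_i$ is odd, with value $\sqrt{-1}\,\tau$. Its neighbors are alternately even and odd. If
the $j$th is odd and $0\le j\le a$, then $\tau^2\le|y_{j-1}y_{j+1}|$ by \eqref{flip}. If $p_{i-1}$ or $p_{i+1}$ is
even, take $j=1$ or $j=a-1$ respectively. Using (1) and the previous case, we get
$\tau^2\le4\cos(\pi/(A+5))$. Otherwise $a$ is even, and $y_{-1},y_1,y_3$ are values at even vertices of the
strip. Taking $j=0$ gives $|y_1|\ge\tau^2/2$. Then
$$4>|y_{-1}+y_3|=(\tau^2+2)|y_1|\ge(\tau^2+2)\tau^2/2,$$
so $\tau^2<2$.
\end{proof}

\subsection{Large exponents}

We will use two elementary facts. A nonzero algebraic integer $\Delta\in F$ satisfies
$\sum_\sigma\log|\sigma\Delta|\ge0$. And for a line segment in $\C$ of length $4\kappa$ and any $h\ge0$, there is a
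monic polynomial of degree $h$ bounded by $2\kappa^h$ on the segment, namely a rescaled Chebyshev polynomial.

\begin{proposition}\label{large}
Let $A\ge2$ be an integer. If the numbers $t(p_i)^2$ with $a_i>A$ take at least $3A$ distinct values,
then $r_1/d\le C\log A/A$.
\end{proposition}
\begin{proof}
We may assume that $A$ is large. Choose $A$ of these pivots, lying in one class mod $2$, for which the
values of $t^2$ are distinct.

Suppose this class is even for a $k$-real embedding $\sigma$. Each triangle has exactly one vertex in the
class. By \eqref{flip}, as we move along a chain of triangles the sign of $\sigma t$ at this vertex changes
exactly when the vertex does. So the relative signs of $\sigma t$ at our pivots do not depend on $\sigma$.
We can therefore multiply the values of $t$ at our pivots by signs to get distinct algebraic integers
$\xi_1,\dots,\xi_A$ with the following property: for every such $\sigma$, the $\sigma\xi_r$ all lie in $[0,2]$ or all
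lie in $[-2,0]$.

If instead the class is odd for $\sigma$, the $\sigma\xi_r$ are imaginary. They have modulus
$|\lambda_{i,\sigma}|-|\lambda_{i,\sigma}|^{-1}\le1$ by Lemma~\ref{bounded}(3). So for every $k$-real $\sigma$, the $\sigma\xi_r$ lie on
a segment of length $2$.

Let $\Delta=\det(\xi_r^h)_{1\le r\le A,\,0\le h<A}\ne0$. In computing $\sigma\Delta$ we may replace the $h$th power by any
monic polynomial of degree $h$. For arbitrary $\sigma$ and $h\ge1$, use the polynomial taking $\lambda+\lambda^{-1}$ to
$\lambda^h+\lambda^{-h}$. By Lemma~\ref{bounded}(3) the entries are then at most $A^C$, so
$\log|\sigma\Delta|\le CA\log A$. For $k$-real $\sigma$, use polynomials bounded by $2\cdot2^{-h}$ on the segment. This gives
$$\log|\sigma\Delta|\le CA\log A-\tfrac12A(A-1)\log2.$$
Now sum over $\sigma$.
\end{proof}

\subsection{Small exponents}

When the exponents are small, the conjugates of a single trace need not lie near $[-2,2]$, and a
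Vandermonde determinant is not enough. We use instead a determinant built from the traces of all
curves, evaluated at many shifts of $t$.

The {\em weight} of a finite string of positive integers $b_1,\dots,b_r$ is $\prod 2b_j$. A string of weight at
most $Y$ has at most $\log_2Y$ terms. There are at most $2Y^2$ such strings, because the sum of
$(\text{weight})^{-2}$ over all strings is $(1-\pi^2/24)^{-1}<2$.

\begin{definition}
An index $i$ is {\em $(A,Y)$-tame} if it lies in an interval $[i',i'']$ on which $a_j\le A$, such that the
strings $(a_j)_{i'\le j<i}$ and $(a_j)_{i<j\le i''}$ both have weight at least $Y$. The shortest such interval is
the {\em window} of $i$.
\end{definition}

\begin{proposition}\label{tame}
Let $\Sigma$ be either the set of $k$-real embeddings of $F$, assumed nonempty, or the set consisting of the
inclusion $F\subset\C$ alone. Put $\mu=|\Sigma|/[F:\Q]$. For every integer $A\ge2$ there is $Y\le(A/\mu)^C$
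such that at most $(A/\mu)^C$ indices mod $N$ are $(A,Y)$-tame.
\end{proposition}
\begin{proof}
Let $n=\lceil(A/\mu)^{C_0}\rceil$, where the absolute constant $C_0$ will be chosen at the end. Put $D=5An$ and
$Y=D^7$. Until $C_0$ is chosen, the constants $c,C$ do not depend on it.

\medskip
{\em Step 1: Types.} The {\em type} of a tame index $i\in[0,N)$ consists of the following data:
\begin{itemize}
\item the string of exponents in its window, with the position of $i$ marked;
\item the matrix $g_i$ mod $2$;
\item for each $j$ in the window, the square containing $t(p_j)$ in a fixed grid of mesh $1/2$.
\end{itemize}
Each half of a window has weight less than $2AY$, so a window has at most $C\log D$ terms. Since
$|t(p_j)|<6$, there are at most $D^C$ types. It therefore suffices to show that no type contains $n$
indices.

Suppose $i_1,\dots,i_n$ have the same type. Renumber the pivots so that $i_1=0$, and let $W=[i',i'']$ be the
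window of $0$. Then $g_{i_r}$ is the identity mod $2$, and takes $p_j$ to $p_{i_r+j}$ for $j\in W$. By
Lemma~\ref{distinct}, the shifts $t_r=t\circ g_{i_r}$ are distinct. For $v\in\Z^2$ put
$$e(v)=(t_1(v),\dots,t_n(v))\in F^n.$$
We multiply such vectors coordinatewise.

\medskip
{\em Step 2: A determinant.} Normalize $\alpha_0=\beta_0=1$, and define
$$\|v\|=|\alpha(v)|+|\beta(v)|=\max\bigl(|(\beta+\alpha)(v)|,\,|(\beta-\alpha)(v)|\bigr).$$
Up to sign, each nonzero lattice vector lies in one of the two {\em quadrants} $\{\beta>0,\ \pm\alpha>0\}$.
By Lemma~\ref{product}:
\begin{enumerate}
\item[(a)] $e(u)e(w)$ is a linear combination of vectors $e(v)$ with $\|v\|\le\|u\|+\|w\|$;
\item[(b)] if $u,w$ lie in the same quadrant, then $e(u)e(w)$ is $\pm e(u+w)$ plus a linear combination of
vectors $e(v)$ with $\|v\|<\|u+w\|=\|u\|+\|w\|$.
\end{enumerate}
For (b), suppose the quadrant is $\alpha,\beta>0$; the other case is symmetric. On the parallelogram,
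$|\beta+\alpha|$ attains the value $\|u+w\|$ only at $\pm(u+w)$, and $|\beta-\alpha|$ is everywhere smaller than this.
Both statements are trivial for dependent $u,w$.

List the zero vector and the lattice vectors in the quadrants in order of nondecreasing norm. Call $v$
{\em standard} if $e(v)$ is not in the span of its predecessors. Since the $t_r$ are distinct, some linear
combination of $e(p_0)$, $e(p_1)$ and $e(p_0+p_1)$ has distinct coordinates. Its powers of degree less than $n$
span $F^n$. The vectors $p_0,p_1,p_0+p_1$ have norm at most $5A$. So by (a) there are exactly $n$ standard
vectors, and all have norm at most $D$.

Let $\Delta$ be the determinant whose columns are the $e(v)$ with $v$ standard. It is a nonzero algebraic
integer. In computing $|\sigma\Delta|$, we may replace the column $\sigma e(v)$ by $\pm\sigma e(v)$ plus any complex linear
combination of vectors $\sigma e(w)$ with $\|w\|<\|v\|$, since each $e(w)$ is a combination of earlier standard columns.

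\medskip
{\em Step 3: Decomposing lattice vectors.} Consider the vertices
$$s=p_{j-1}+bp_j,\qquad 0\le b<a_j.$$
Those with $j$ of a fixed parity form a chain in one quadrant, in which the successor of $s$ is
$s^+=s+p_j$. Along the chain, $\beta$ increases from $0$ to $\infty$, and $|\alpha|$ decreases from $\infty$ to $0$.
Consecutive vertices form a basis. So every lattice vector $v$ in the quadrant is a nonnegative integer
combination of two consecutive vertices. Let $\nu(v)$ be the larger coefficient, and put $\nu(0)=0$.

Let $S$ be the set of chain vertices of norm at most $D$. The vertex $s$ above has $\beta(s)\ge\beta_{j-1}$ and
$|\alpha(s)|\ge\alpha_j$. By \eqref{growth}, both $\beta_{i''-3}$ and $\alpha_{i'+3}$ are at least $(Y/(2A)^5)^{1/2}>D$. So if
$s\in S$, then $j-2,\dots,j+1$ all lie in $W$. Consequently $|S|\le CA\log D$, and for $s\in S$ we have
\begin{equation}\label{chain}
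\beta(s^+)\le(A+2)\beta(s),\qquad |\sigma t_r(s)|\le C^A\quad\text{for all $\sigma$ and $r$}.
\end{equation}
The second estimate is Lemma~\ref{bounded}(2). It also follows that for $H\ge1$,
\begin{equation}\label{count}
\#\{v:\|v\|\le D,\ \nu(v)\le H\}\le C|S|H^2\le CAH^2\log D.
\end{equation}

Fix a lattice vector $v$ in a quadrant, with $\|v\|\le D$. For $u$ in the same quadrant write $u\le v$ if $v-u$ is
zero or lies in that quadrant. We make two claims.

First, {\em $v$ is a sum of at most $(A+1)|S|$ elements of $S$ from its quadrant.} Among the chain vertices
$s\le v$, choose the one with $\beta(s)$ largest. Since $|\alpha(s^+)|<|\alpha(v)|$ and $s^+\not\le v$, we have
$\beta(v)<\beta(s^+)\le(A+2)\beta(s)$. Subtract $s$ from $v$ and repeat. By the last inequality, no vertex is used more
than $A+1$ times.

Second, {\em there is a pivot $w=p_{j-1}$ with $j-2,j-1,j\in W$, such that $h(v)w\le v$ for
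$h(v)=\lfloor\nu(v)/(A+1)\rfloor$.} Let $s=p_{j-1}+bp_j\in S$ be the vertex with coefficient $\nu(v)$. Then
$w=p_{j-1}$ lies in the same quadrant, $\beta(w)\le\beta(s)$, and
$|\alpha(w)|\le(A+1)\alpha_j\le(A+1)|\alpha(s)|$. So $h(v)w\le\nu(v)s\le v$.

\medskip
{\em Step 4: Estimating the determinant.} Let $v\ne0$ be standard, and write $v=\sum s_m$ as in the first claim.
By (a) and (b), we may replace the column $\sigma e(v)$ by $\prod\sigma e(s_m)$. By \eqref{chain}, the entries of this
column are at most $\exp(CA^3\log D)$.

For $\sigma\in\Sigma$ we can do better. Take $w$ as in the second claim, and put $\kappa=1-cA^{-2}\ge1/2$. If $\Sigma$ is the
set of $k$-real embeddings, then the numbers $\sigma t_r(w)$ are all real or all imaginary, because each $g_{i_r}$ is the
identity mod $2$. By Lemma~\ref{small}(3), they lie on a segment of length $4\kappa$. If $\Sigma$ consists of the inclusion,
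they lie in one square of the grid, and so in a disk of radius $1/2$. In either case there is a monic polynomial
$P$ of degree $h(v)$ with
$$|P(\sigma t_r(w))|\le2\kappa^{h(v)}\qquad\text{for all } r.$$
Write $v-h(v)w=\sum s_m$ by the first claim (the sum may be empty). By (a) and (b), we may replace $\sigma e(v)$ by
$P(\sigma e(w))\prod\sigma e(s_m)$.

Hadamard's inequality now gives $\log|\sigma\Delta|\le CnA^3\log D$ for every $\sigma$, and
$$\log|\sigma\Delta|\le CnA^3\log D-cA^{-2}\sum_{v\text{ standard}}h(v)\qquad\text{for }\sigma\in\Sigma.$$
Summing over $\sigma$, we see that the mean of $h(v)$ over the standard vectors is at most $CA^5\mu^{-1}\log D$. So
at least half of them have $\nu(v)\le CA^6\mu^{-1}\log D$. By \eqref{count},
$$n\le CA^{13}\mu^{-2}(\log 5An)^3.$$
Since $A/\mu\ge2$, this is false once $C_0$ is a large enough absolute constant.
\end{proof}

\subsection{Signature and monodromy}

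We can now put the two estimates together.

\begin{thmA}
There are absolute constants $c,C>0$ such that for every hyperbolic once-punctured torus bundle:
\begin{enumerate}
\item $r_1\le CN^{-c}\,d$;
\item $r_2\ge c\,\ell^{c}$;
\item $r_1\le 13\,r_2$ if $\ell\ge C$.
\end{enumerate}
\end{thmA}
\begin{proof}
Put $\mu=r_1/d$. To prove (1) we may assume that $\mu>0$. By Proposition~\ref{large}, there is an integer $A$ with
$2\le A\le C\mu^{-2}$ such that the numbers $t(p_i)$ with $a_i>A$ take fewer than $6A$ values. Call these indices {\em large}.
Take $Y$ from Proposition~\ref{tame}, applied to the $k$-real embeddings, and let $m\le(A/\mu)^C$ be the number of
tame indices mod $N$.

If no index is large, then $N=m$. Otherwise consecutive large indices $i<j$ bound a {\em gap}
$a_{i+1},\dots,a_{j-1}$, which may be empty. All but at most $2\log_2Y+2$ of the indices in a gap are tame. A gap of
weight greater than $Z=4A^2Y^2$ contains a tame index, so there are at most $m$ such gaps mod $N$.

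Consider a gap of weight at most $Z$, with $0\le i<N$. There are at most $2Z^2$ possibilities for its string. The
string determines $w=g_i^{-1}p_j$, and $1\le|\det(p_0,w)|\le Z$. There are at most $(6A)^2$ possibilities for the
values of $t\circ g_i$ at $p_0$ and $w$. By Lemmas~\ref{fibers} and~\ref{distinct}, these data leave at most $2Z$
possibilities for $i$. Altogether
$$N\le m+(2\log_2Y+3)(m+144A^2Z^3)\le(2/\mu)^C.$$
This proves (1).

\medskip

Next we prove (3). Suppose $r_1>13r_2$, so that $\mu>13/15$. By (1), $N$ is bounded. So the largest exponent $a_i$
tends to infinity with $\ell$. We write $o(1)$ for quantities which tend to zero with $1/\ell$, uniformly in $M$ and
$\sigma$. Put
$$x=t(p_i),\qquad y=t(p_{i+1}),\qquad z=t(p_i+p_{i+1}),\qquad \eta=y^2z^2.$$
By Lemma~\ref{bounded}(3), $|\lambda_{i,\sigma}|=1+o(1)$ for every $\sigma$.

The vertices carrying $y$ and $z$ span a rung, so for each $\sigma$ one of $|\sigma y|,|\sigma z|$ is at most $2$. Say it is
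$|\sigma y|$; the other case is symmetric. By \eqref{fan}, the product of the two numbers
$\sigma z-\lambda_{i,\sigma}^{\pm1}\sigma y$ is $-\sigma x^2$. One of them has modulus at most $|\sigma x|$, so $|\sigma z|\le4+o(1)$. Hence
$$|\sigma(\eta(1-\eta))|\le64\cdot65+o(1)=4160+o(1)\qquad\text{for every }\sigma.$$

If $\sigma$ is $k$-real and $p_i$ is odd for $\sigma$, then $\sigma x$ is imaginary, and so $|\sigma x|=o(1)$. Since $x$ is a nonzero
algebraic integer whose conjugates are bounded by $6$, the proportion of such $\sigma$ is $o(1)$. For the other $k$-real
$\sigma$, Lemma~\ref{small}(2) gives $0<\sigma\eta<1$, so that $0<\sigma(\eta(1-\eta))\le1/4$. In particular $\eta(1-\eta)$ is a
nonzero algebraic integer. Taking its norm gives
$$\mu\log4\le(1-\mu)\log4160+o(1).$$
Thus $\mu\le0.858+o(1)$, which contradicts $\mu>13/15$ for large $\ell$.

\medskip

Finally we prove (2). Blanksby and Montgomery \cite{BM} showed that a nonzero algebraic integer of degree $n>1$
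is a root of unity if all its conjugates have modulus at most $1+(30n^2\log6n)^{-1}$. An eigenvalue of the
loxodromic element corresponding to $p_i$ is a unit of degree at most $8d$, and is not a root of unity. Comparing with
Lemma~\ref{bounded}(3), we get $a_i/\log(2a_i)\le Cd^3$. Since $d\ge2$, it follows that
$A=\max(2,a_0,\dots,a_{N-1})$ is at most $d^C$.

For this $A$, every index is $(A,Y)$-tame for every $Y$. Apply Proposition~\ref{tame} with $\Sigma$ consisting of the
inclusion. Since $[F:\Q]\le4d$, we get $N\le(4Ad)^C$. Therefore $\ell\le AN\le d^C$. By (3), $r_2\ge d/15$ when $\ell$ is
large, and $r_2\ge1$ always. This proves (2).
\end{proof}

\begin{corollary}
For each $n$, the once-punctured torus bundles whose invariant trace field has at most $n$ complex places fall into
finitely many commensurability classes. There is an absolute constant $C$ such that $r_1\le Cr_2$ for every such bundle,
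whatever the value of $n$.
\end{corollary}
\begin{proof}
There are finitely many sequences of exponents with $\ell$ bounded, and bundles with the same sequence have a common
finite cover. Now apply parts (2) and (3) of Theorem A.
\end{proof}

\begin{corollary}
If $\phi$ is not $\pm$ a proper power in $\SL(2,\Z)$, then
$$r_1/d\le C\vol(M)^{-c}\qquad\text{and}\qquad [K:\Q]\ge d\ge c\vol(M)^c.$$
\end{corollary}
\begin{proof}
The number $2s$ of syllables of $\phi$ is $N$ or $2N$. By \cite[Theorem B.1]{GF}, $2sv_3\le\vol(M)\le2sv_8$, where $v_3$
and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron. Apply Theorem A, noting that $\ell\ge N$.
\end{proof}

\section{Realizing real places}

\subsection{The monodromies $R^nL^4$}

Let $n$ be even, and take $a_0=n$ and $a_1=4$, so that $\phi\,p_i=p_{i+2}$. Put
$$x=t(p_0)=\lambda+\lambda^{-1},\qquad y=t(p_1),\qquad z_j=t(p_0+jp_1),\qquad u=z_2.$$
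We have $z_4=\pm z_0$, and $z_4+z_0=(y^2-2)z_2\ne0$. So $0=z_4-z_0=y(z_3-z_1)$, and therefore $z_1=z_3=yu/2$.
Now \eqref{markoff} gives
\begin{equation}\label{curve}
y^2=\frac{4u^2}{u^2-4},\qquad x=\frac{u(y^2-2)}{2}=f(u),\quad\text{where } f(u)=\frac{u(u^2+4)}{u^2-4}.
\end{equation}
It follows that $k=\Q(x^2,y^2,xyz_1)=\Q(u^2)=\Q(y^2)$.

Similarly, let $y_j=t(p_{-1}+jp_0)$. Then $y_n=\pm y_0$ and $y_n+y_0=(\lambda^{n/2}+\lambda^{-n/2})y_{n/2}\ne0$, so
$y_n=y_0$. In the notation of \eqref{fan} this says that $U_n=-\lambda^nV_n$. Since $y_n=y$ and $y_{n+1}=yu/2$, we get
\begin{equation}\label{twist}
\lambda^n=-\frac{u-2\lambda^{-1}}{u-2\lambda}.
\end{equation}
This equation is unchanged when $\lambda$ is replaced by $\lambda^{-1}$.

\begin{example}\label{quartic}
Take $n=4$, and put $q=y^2-2$. By \eqref{curve}, $x^2=q^2(q+2)/(q-2)$ and $t(p_0+p_1)=xy/q$. By symmetry,
$t(p_1-p_0)=xy/(x^2-2)$. These two traces have sum $xy$, so $1/q+1/(x^2-2)=1$. Eliminating $x^2$, we find that
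$\zeta=q^2/(q-1)$ satisfies $\zeta^2+\zeta-4=0$. So $k$ is obtained from $\Q(\sqrt{17})$ by adjoining a root of
$q^2-\zeta q+\zeta$. The discriminant $4-5\zeta$ is positive at one real place of $\Q(\sqrt{17})$ and negative at the other.
Thus $(r_1,r_2)=(2,1)$, and the inequality $r_1\le r_2$ does not hold for all bundles.
\end{example}

\subsection{Equidistribution}

We use the following case of Yuan's equidistribution theorem \cite{Yuan}. Let $\mathcal L$ be an ample line bundle on
$\mathbb P^1_\Q$ with a semipositive adelic metric and arithmetic self-intersection zero. If a sequence of algebraic points has
degrees tending to infinity and $\mathcal L$-heights tending to zero, then their Galois orbits in $\mathbb P^1(\C)$ converge
weakly to the normalized curvature measure of $\mathcal L$.

\begin{thmB}
For the bundles with monodromy $R^nL^4$ and $n$ even, $r_1/d\to 1/3$ as $n\to\infty$.
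\end{thmB}
\begin{proof}
Give $\mathcal O(1)$ the canonical metric of the map $w\mapsto w^2-2$. It has self-intersection zero, and its curvature is the
arcsine measure $\omega$ on $[-2,2]$. Let $\mathcal L$ be its pullback by $f$. The $\mathcal L$-height of $u$ is the canonical height of
the algebraic integer $x=f(u)$, which is the mean of $\log|\lambda_{0,\sigma}|$. This tends to zero by Lemma~\ref{bounded}(3). The
degree of $u$ tends to infinity by Theorem A. So the conjugates of $u$ equidistribute with respect to $\frac13f^*\omega$.

Since $k=\Q(u^2)$, the ratio $r_1/d$ is the proportion of conjugates of $u$ which are real or imaginary. The function $f$
has negative derivative on $(-2,2)$, and maps this interval onto $\R$. For real $|u|>2$ we have $|f(u)|>2$, and $f$ preserves the
imaginary axis. So the union of the two axes has measure $1/3$, carried by the interval $I=\R\cap f^{-1}([-2,2])$. This union
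is closed, so $\limsup r_1/d\le1/3$.

Let $I'$ be a compact interval in the interior of $I$. Near $I'$ we can write $f(u)=2\cos\theta(u)$, where $\theta$ is holomorphic,
real on the real axis, and has nonzero derivative. Take $\lambda=\exp(\sqrt{-1}\,\theta(u))$. The right side of \eqref{twist} is then
holomorphic near $I'$, and has modulus $1$ for real $u$. So on a fixed open neighborhood of $I'$, equation \eqref{twist} implies
$$c'n\,|\operatorname{Im}u|\le C'|\operatorname{Im}u|,$$
where $c',C'>0$ depend only on $I'$. For large $n$, every conjugate of $u$ in this neighborhood is therefore real. Hence
$\liminf r_1/d$ is at least the measure of $I'$, which can be made arbitrarily close to $1/3$.
\end{proof}

\subsection{The best constant}

Theorems A and B give
$$1\le\limsup_{\ell\to\infty}\frac{r_1}{r_2}\le13,$$
and by Example~\ref{quartic} a constant valid for all bundles must be at least $2$. We have not been able to close either gap.

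\begin{question}
Is the limit superior equal to $1$? Is $r_1\le2r_2$ for every hyperbolic once-punctured torus bundle?
\end{question}

By part (1) of Theorem A, both questions concern only bundles of bounded period.

\end{document}
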